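\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Remark on Notation}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Positive Matrices via the Relaxed Kaczmarz Algorithm]{Positive Matrices in Weighted Hardy Spaces, Capacity, and the Relaxed Kaczmarz Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Herr, Jorgensen and Weber used the Kaczmarz algorithm to attach to each singular probability measure $\mu$ on the circle a projection of the Szeg\H{o} kernel that has a boundary representation in $L^2(\mu)$. We replace the Szeg\H{o} kernel by $\sum a_n\overline z^nw^n$, where $\{a_n\}$ is any nonincreasing positive sequence with divergent sum. Some projection of this kernel represents all of $L^2(\mu)$ if and only if $\mu$ is carried by a set of capacity zero. This happens exactly when the Kaczmarz algorithm with relaxation parameters $2a_n/(1+a_n)$ recovers every element of $L^2(\mu)$. In particular, the theorems of Clark and Poltoratskii have sharp analogues in the Dirichlet space. We also determine all frame operators that can arise from such Fourier expansions, and show that monotonicity cannot be omitted.
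\end{abstract}
\maketitle

\section{Introduction}

By Fatou's theorem, a function in the Hardy space $H^2$ has boundary values outside a set of Lebesgue measure zero. On a null set, boundary values can instead be prescribed. Clark \cite{Cl} and Poltoratskii \cite{Po} showed that for each singular probability measure $\mu$, passage to the boundary maps a certain subspace of $H^2$ unitarily onto $L^2(\mu)$. For the Dirichlet space, the exceptional sets are those of logarithmic capacity zero \cite{Beu}. We ask for which measures this space, or another weighted Hardy space, contains such a copy of $L^2(\mu)$, and how the copy can be computed.

\begin{notation}
We identify $\mathbb T$ with $[0,1)$ and put $e_n(x)=e^{2\pi inx}$. Throughout, $\mu$ is a Borel probability measure on $\mathbb T$, and inner products without a subscript are taken in $L^2(\mu)$. The norms of $L^2(\mu)$ and $L^2(dx)$ are $\|\cdot\|_\mu$ and $\|\cdot\|_2$. For $F=\sum\widehat F(n)z^n$ we write $S_NF=\sum_{n\le N}\widehat F(n)z^n$ and $F_r(x)=F(re^{2\pi ix})$. Polynomials are also regarded as functions on $\mathbb T$.
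\end{notation}

\begin{definition}
If $F_r$ converges in $L^2(\mu)$ as $r\to1^-$, the limit $F^*$ is the \emph{$L^2(\mu)$-boundary function} of $F$. Following \cite{HJW}, $\mathcal K(\mu)$ consists of the positive matrices $K_z(w)$ on $\mathbb D$ for which every $K_z^*$ exists and $K_z(w)=\ip{K_z^*}{K_w^*}$. We call $K$ \emph{complete} if the $K_z^*$ span a dense subspace of $L^2(\mu)$.
\end{definition}

\begin{definition}
A sequence $\{h_n\}_{n\ge0}\subset L^2(\mu)$ is \emph{dextrodual} to $\{e_n\}$ if $f=\sum_{n=0}^\infty\ip f{h_n}e_n$ in norm for every $f\in L^2(\mu)$. Its \emph{kernel} is
\begin{equation}\label{kernel}
K_z(w)=\sum_m\sum_n\ip{h_n}{h_m}\overline z^nw^m.
\end{equation}
\end{definition}

Building on \cite{Cl,Po,KM,HW}, Herr, Jorgensen and Weber obtained the following.

\begin{thmA}[\cite{HJW}]
Let $\mu$ be singular, and put $g_n=e_n-\sum_{i<n}\ip{e_n}{e_i}g_i$. Then $\{g_n\}$ is a Parseval frame dextrodual to $\{e_n\}$. Its kernel belongs to $\mathcal K(\mu)$ and is the reproducing kernel of $H^2\ominus bH^2$, where $b$ is the inner function corresponding to $\mu$.
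\end{thmA}

They found further members of $\mathcal K(\mu)$ from dextroduals whose frame operators are certain multiplication operators. We will extend both constructions to the following spaces.

\begin{definition}
For a bounded positive sequence $a=\{a_n\}_{n\ge0}$, let $H_a^2\subset H^2$ be the Hilbert space with norm and reproducing kernel
\[
\|F\|_a^2=\sum_{n=0}^\infty\frac{|\widehat F(n)|^2}{a_n},\qquad k^a_z(w)=\sum_{n=0}^\infty a_n\overline z^nw^n.
\]
The weight $a$ is \emph{admissible} if $\sum a_n=\infty$ and there is a constant $C$ with $a_m\le Ca_n$ whenever $m\ge n$.
\end{definition}

\begin{definition}
The \emph{energy} of a finite positive measure $\nu$ is $I_a(\nu)=\sum_{n\ge0}a_n|\widehat\nu(n)|^2$. A Borel set is \emph{$a$-polar}, or of capacity zero, if it carries no probability measure of finite energy.
\end{definition}

This is the energy used in \cite{CH2}. For $a\equiv1$ the polar sets are the Lebesgue null sets. For $a_n=(n+1)^{-\alpha}$ with $0<\alpha<1$, they are the sets of capacity zero for the Riesz kernel $|\xi-\zeta|^{\alpha-1}$. The case $\alpha=1$ gives the Dirichlet space and logarithmic capacity.

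Later work has treated criteria for a given kernel to have a boundary representation \cite{HJW2,AG}, dextroduals for nonsingular measures \cite{Be,BW}, and frame properties of the expansion in Theorem A \cite{BHJ}. The closest result to ours is that of Jeong, Jorgensen, Kwon and Song \cite{JJKS}: with a \emph{constant} relaxation parameter in $(0,2)\setminus\{1\}$, the Kaczmarz algorithm recovers every $f$ exactly when $\mu$ is singular. This corresponds to constant $a$, so the space remains $H^2$. Relaxation is also used in \cite{CCPW}, to control noise. In potential theory, Peller and Khrushch\"ev \cite{PK} proved that the compact sets of logarithmic capacity zero are the interpolation sets for continuous functions in the Dirichlet space; see \cite{CH1} for extensions. Those theorems concern continuous data on compact sets, and do not provide an isometry on $L^2(\mu)$.

Our main result, Theorem \ref{main}, says that for every admissible weight, $\mathcal K(\mu)$ contains a complete projection of $k^a$ if and only if $\mu$ is carried by an $a$-polar set. A relaxed Kaczmarz algorithm then produces this kernel. For any other $\mu$, no method can even realize every $f\in L^2(\mu)$ as the boundary function of an element of $H_a^2$. Theorem \ref{frameop} shows that every injective positive operator occurs as a frame operator. Section \ref{weights} shows that every singular measure admits a weight with $a_n\to0$. For the ternary Cantor measure, $(n+1)^{-\alpha}$ works precisely when $\alpha\le1-\log2/\log3$. There we also prove pointwise convergence for power weights, and show that Theorem \ref{main} fails for general bounded weights.

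\section{Kernels in $\mathcal K(\mu)$ That Are Projections of $k^a$}

Given $a$, define
\begin{equation}\label{gn}
\lambda_n=\frac{2a_n}{1+a_n},\qquad
g_n=\lambda_n\Big(e_n-\sum_{i<n}\ip{e_n}{e_i}g_i\Big),\qquad
V_af=\sum_{n=0}^\infty\ip f{g_n}z^n.
\end{equation}
If $F=V_af$, then $\widehat F(n)=\lambda_n\ip{f-S_{n-1}F}{e_n}$, where $S_{-1}F=0$. Thus the $S_nF$ are the Kaczmarz iterates with relaxation parameters $\lambda_n$. Since $2/\lambda_n-1=1/a_n$, expanding $\|f-S_nF\|_\mu^2$ and summing gives
\begin{equation}\label{energy}
\|f-S_NV_af\|_\mu^2+\sum_{n=0}^N\frac{|\ip f{g_n}|^2}{a_n}=\|f\|_\mu^2.
\end{equation}
Hence $V_a:L^2(\mu)\to H_a^2$ is a contraction. It is an isometry exactly when $\{g_n\}$ is dextrodual to $\{e_n\}$.

\begin{theorem}\label{main}
Let $a$ be admissible and let $\mu$ be a Borel probability measure on $\mathbb T$. The following are equivalent.
\begin{enumerate}
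\item[(i)] $\mu$ is carried by an $a$-polar set.
\item[(ii)] $\sum_{n\ge0}a_n|\ip f{e_n}|^2=\infty$ for every nonzero $f\in L^2(\mu)$.
\item[(iii)] The sequence $\{g_n\}$ in \eqref{gn} is dextrodual to $\{e_n\}$. Equivalently, $\{g_n/\sqrt{a_n}\}$ is a Parseval frame.
\item[(iv)] The reproducing kernel of some closed subspace of $H_a^2$ is a complete member of $\mathcal K(\mu)$.
\item[(v)] Every $f\in L^2(\mu)$ is the $L^2(\mu)$-boundary function of some $F\in H_a^2$.
\end{enumerate}
In this case $V_a$ is an isometry, $(V_af)^*=f$, and \textup{(iv)} holds for the subspace $V_aL^2(\mu)$, whose kernel is $\sum_m\sum_n\ip{g_n}{g_m}\overline z^nw^m$.
\end{theorem}

Replacing $a_n$ by the comparable sequence $\sup_{m\ge n}a_m$ changes neither the set $H_a^2$ nor the polar sets. In the next two subsections we may therefore assume that $a$ is nonincreasing. Implied constants may depend on $a$ and on fixed cutoff functions.

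\subsection{Polar Sets}

Since $a$ is bounded, polar sets are Lebesgue null. If $\inf a_n>0$, the converse holds too, because measures of finite energy then have $L^2$ densities.

Suppose now that $a_n\downarrow0$. For $j\ge0$ put $A_j=a_{2^j}$ and $r_j=\exp(-2^{-j})$. The nonempty sets
\[
\{j\ge0:2^{-k-1}<A_j\le2^{-k}\},\qquad k\in\mathbb Z,
\]
are finite intervals, which we call \emph{plateaus}. Let $J$ consist of the two smallest elements and the largest element of every plateau (all of its elements, if there are at most three). If $J'$ has boundedly many elements in each plateau, summing geometric series gives
\begin{equation}\label{geom}
\sum_{j\in J',\ 2^j\ge n}A_j\lesssim a_n,\qquad
\sum_{j\in J',\ 2^j<n}\frac1{A_j}\lesssim\frac1{a_n}.
\end{equation}
In the other direction,
\begin{equation}\label{lower}
a_n\lesssim\sum_{j\in J,\ 2^{j+1}>n}A_jr_j^n.
\end{equation}
Indeed, if $2^i\le n<2^{i+1}$ and $j$ is the largest element of the plateau of $i$, then $A_j\ge a_n/2$ and $r_j^n\ge e^{-2}$. The case $n=0$ only affects the constant.

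With $P_r=\sum_{n\in\mathbb Z}r^{|n|}e_n$, set
\[
\kappa=\sum_{j\in J}A_jP_{r_j},\qquad U\nu=\kappa*\nu,\qquad u_j=P_{r_j}*\mu.
\]
The next lemma uses two classical devices, Wiener's positivity argument and the weak maximum principle.

\begin{lemma}\label{potential}
Let $a_n\downarrow0$. Then $I_a(\nu)\asymp\int U\nu\,d\nu$ for positive measures $\nu$. Moreover, $\mu$ is carried by an $a$-polar set if and only if $U\mu=\sum_{j\in J}A_ju_j=\infty$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
We have $\int U\nu\,d\nu=\sum_{j\in J}A_j\sum_{n\in\mathbb Z}r_j^{|n|}|\widehat\nu(n)|^2$, which is $\gtrsim I_a(\nu)$ by \eqref{lower}. For the reverse bound let $L=2^j$. Since $\nu$ and the Fej\'er kernel $\Phi_L$ are positive,
\[
\sum_{|n|<L}\Big(1-\frac{|n|}L\Big)|\widehat\nu(m+n)|^2=\iint(e_m\Phi_L)(x-y)\,d\nu(x)\,d\nu(y)
\]
is largest when $m=0$. Covering $\mathbb Z$ by the intervals $|n-kL|\le L/2$, we get $\sum_nr_j^{|n|}|\widehat\nu(n)|^2\lesssim\sum_{n=0}^L|\widehat\nu(n)|^2$. Now apply \eqref{geom}.

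Suppose $\mu$ has a polar carrier. If $U\mu$ were bounded on a subset $E$ of it with $\mu(E)>0$, then $\mu|_E$ would have finite energy. So $U\mu=\infty$ almost everywhere.

For the converse we show that $\{U\mu=\infty\}$ is polar. Otherwise it carries a probability measure $\nu$ of finite energy. Choose a compact $X$ with $\nu(X)>0$ on which $U\nu\le M<\infty$, and put $\nu'=\nu|_X$. If $x\notin X$, let $x_\pm$ be the endpoints of the complementary arc containing $x$. As $\kappa$ decreases with the distance from $0$, we have $\kappa(x-y)\le\kappa(x_+-y)+\kappa(x_--y)$ for $y\in X$. Thus $U\nu'\le2M$ everywhere. This gives the contradiction $\infty=\int U\mu\,d\nu'=\int U\nu'\,d\mu\le2M$.
\end{proof}

\begin{lemma}\label{obstruction}
Let $a$ be admissible, and suppose $\mu$ is not carried by an $a$-polar set. Then there is a Borel set $E$ with $\mu(E)>0$ such that $T_EF=\lim_NS_NF$ exists in $L^2(\mu|_E)$ for all $F\in H_a^2$, and $T_E:H_a^2\to L^2(\mu|_E)$ is bounded but not onto.
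\end{lemma}

\begin{proof}
If $\inf a_n>0$, then $\mu$ is not singular. Choose $E$ of positive measure on which $\mu$ is comparable to Lebesgue measure. The operator $T_E$ is not onto, since a nonzero function in $H^2$ cannot vanish on a set of positive Lebesgue measure.

Let $a_n\downarrow0$. By Lemma \ref{potential} and Egorov's theorem, $\sum_{j\in J}A_ju_j$ converges uniformly on some $E$ with $\mu(E)>0$. If $g\in L^2(\mu)$ vanishes off $E$, then
\[
\sum_{n\in\mathbb Z}r_j^{|n|}|\ip g{e_n}|^2=\iint P_{r_j}(x-y)g(x)\overline{g(y)}\,d\mu(x)\,d\mu(y)\le\int|g|^2u_j\,d\mu.
\]
By \eqref{lower},
\[
\sum_{n\ge N}a_n|\ip g{e_n}|^2\lesssim\|g\|_\mu^2\,\sup_E\sum_{j\in J,\ 2^{j+1}>N}A_ju_j,
\]
and the supremum tends to $0$. By duality, the finite rank operators $S_N:H_a^2\to L^2(\mu|_E)$ converge in norm, so $T_E$ is compact. If $x\in E$ were an atom, the choice $g=\chi_{\{x\}}$ would give $\sum a_n<\infty$. Hence $L^2(\mu|_E)$ is infinite dimensional, and $T_E$ is not onto.
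\end{proof}

\subsection{Estimates for the Herglotz Transform}

Let
\[
Q(z)=1+2\sum_{n\ge1}\widehat\mu(n)z^n,\qquad\text{so that}\quad\Re Q_r=P_r*\mu>0.
\]
For every power series $F$,
\begin{equation}\label{QF}
\widehat{QF}(n)=\widehat F(n)+2\ip{S_{n-1}F}{e_n}.
\end{equation}
Expanding $\|S_nF\|_\mu^2-\|S_{n-1}F\|_\mu^2$ and summing, we obtain
\begin{equation}\label{green}
\|S_NF\|_\mu^2=\Re\sum_{n=0}^N\widehat{QF}(n)\overline{\widehat F(n)}.
\end{equation}

Fix $\psi\in C_c^\infty(\mathbb R)$ with $0\le\psi\le1$, $\psi=1$ on $[0,\frac12]$ and $\psi=0$ on $[1,\infty)$. Put $\Psi_jF=\sum_n\psi(2^{-j}n)\widehat F(n)z^n$. The next lemma controls $\Psi_jF$ by finitely many coefficients of $QF$. This is what allows the weight to have arbitrarily sudden drops.

\begin{lemma}\label{cutoff}
Let $F$ be holomorphic in $\mathbb D$ and $G=QF$. Uniformly in $F$, $\mu$ and $j\ge0$:
\begin{enumerate}
\item[(a)] $\|S_N(Q\Psi_jF)\|_2\lesssim\|S_NG\|_2$ for $0\le N\le2^{j+1}$;
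\item[(b)] $\int|\Psi_jF|^2u_j\,d\mu\lesssim\|S_{2^j}G\|_2^2$;
\item[(c)] $\int|q|^2u_j^{-1}\,d\mu\lesssim\|q\|_2^2$ for all polynomials $q$ of degree at most $2^{j+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\ge1$, $|z|=e^{-1/L}$, $w=e^{2\pi it}z$ and $\rho=|z-w|/|1-\overline wz|$. Since $\Re Q>0$, the Schwarz--Pick lemma and Harnack's inequality give
\begin{equation}\label{harnack}
\max\left\{\frac{|Q(z)|}{|Q(w)|},\frac{\Re Q(z)}{\Re Q(w)}\right\}\le\frac{1+\rho}{1-\rho}\le\frac{4|1-\overline wz|^2}{(1-|z|^2)^2}\lesssim(1+L|t|)^2.
\end{equation}

(a) The holomorphic function $W=(S_NG)/Q$ has the same Taylor coefficients as $F$ up to order $N$. Write $F^t(z)=F(e^{2\pi it}z)$ and take $r=e^{-1/(N+1)}$. By \eqref{harnack},
\[
\|S_N(QF^t)\|_2=\|S_N(QW^t)\|_2\le e\|Q_r(W^t)_r\|_2\lesssim(1+(N+1)|t|)^2\|(QW)_r\|_2,
\]
and $\|(QW)_r\|_2\le\|S_NG\|_2$. By Fourier inversion, $\Psi_jF=\int_{\mathbb R}\widehat\psi(s)F^{s/2^j}\,ds$ coefficientwise. Since $\widehat\psi$ decreases rapidly, (a) follows.

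(b), (c) Let $L=2^j$ and $r=r_j$. Given $\varphi\in C_c^\infty(\mathbb R)$ and a holomorphic $W$, put $\theta(y)=e^y\varphi(y)$ and
\[
p(x)=\sum_{n\ge0}\varphi(n/L)\widehat W(n)e_n(x)=\int_{\mathbb R}\widehat\theta(s)W_r(x+s/L)\,ds.
\]
For $\sigma=\pm1$, the Cauchy--Schwarz inequality, \eqref{harnack} and the decay of $\widehat\theta$ yield
\[
|p(x)|^2u_j(x)^\sigma\lesssim\int_{\mathbb R}\frac{2}{1+4\pi^2s^2}\big(|W_r|^2u_j^\sigma\big)(x+s/L)\,ds=P_r*\big(|W_r|^2u_j^\sigma\big)(x).
\]
Integrating against $\mu$, we get
\[
\int|p|^2u_j^\sigma\,d\mu\lesssim\int_0^1|W_r|^2u_j^{1+\sigma}\,dx.
\]
For (b), take $\sigma=1$, $\varphi=\psi$ and $W=(S_LG)/Q$, and use $u_j\le|Q_r|$. For (c), take $\sigma=-1$, $W=q$, and a fixed $\varphi$ equal to $1$ on $[0,4]$.
\end{proof}

The following proposition takes the place of the fact that $b$ is inner in Theorem A.

\begin{proposition}\label{key}
Let $a$ be admissible and let $\mu$ be carried by an $a$-polar set. If $F\in H_a^2$ and $\sum a_n|\widehat{QF}(n)|^2<\infty$, then $\|S_NF\|_\mu\to0$.
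\end{proposition}

\begin{proof}
Write $F=\sum c_nz^n$ and $G=QF=\sum d_nz^n$. The series $\sum d_n\overline{c_n}$ converges absolutely, so $\|S_NF\|_\mu^2$ has a limit by \eqref{green}. If $\inf a_n>0$, then $F,G\in H^2$, and the limit is $\int_0^1|F|^2\Re Q\,dx$. This is zero because $\mu$ is singular.

Assume $a_n\downarrow0$. It suffices to find a subsequence of $\|S_NF\|_\mu$ that tends to zero. Put $p_j=\Psi_jF$ and $q_j=p_{j+1}-p_j$. The coefficients of $q_j$ vanish outside $\Delta_j=(2^{j-1},2^{j+1})$ and satisfy $|\widehat{q_j}(n)|\le|c_n|$. Define
\begin{gather*}
\gamma_j=\|S_{2^j}G\|_2,\qquad\tau_j=\|F-S_{2^j}F\|_2,\qquad\eta_j=A_j\gamma_j^2+\tau_j^2/A_j,\\
\varepsilon_j=\sum_{n\in\Delta_j}\big(a_n|d_n|^2+|c_n|^2/a_n\big),\qquad
\omega_j=\eta_j+\eta_{j-1}+\eta_{j-2}+\varepsilon_j+\varepsilon_{j-1}.
\end{gather*}
The $\varepsilon_j$ are summable over all $j$. Each nonnegative element of $J\cup(J-1)\cup(J-2)$ is among the two smallest or three largest elements of its plateau. Interchanging sums and using \eqref{geom}, we therefore have
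\begin{equation}\label{omega}
\sum_{j\in J,\ j\ge2}\omega_j<\infty.
\end{equation}

\emph{Step 1: one dyadic block.} We claim that for $j\ge1$,
\begin{equation}\label{block}
\sup_N\|S_Nq_j\|_\mu^2\lesssim\varepsilon_j+\eta_{j-1}.
\end{equation}
Let $\beta_n=\min(a_n,A_{j-1})$ for $n<2^{j+1}$, and $\beta_n=0$ otherwise. This sequence is nonincreasing and agrees with $a$ on $\Delta_j$. Summation by parts and Lemma \ref{cutoff}(a), applied at $j$ and $j+1$, give
\begin{align*}
\sum_{n\in\Delta_j}a_n|\widehat{Qq_j}(n)|^2
&\le\sum_N(\beta_N-\beta_{N+1})\|S_N(Qq_j)\|_2^2\\
&\lesssim\sum_n\beta_n|d_n|^2\le A_{j-1}\gamma_{j-1}^2+\varepsilon_j.
\end{align*}
By \eqref{green}, $\|S_Nq_j\|_\mu^2\le\sum_{n\in\Delta_j}|\widehat{Qq_j}(n)||c_n|$. The Cauchy--Schwarz inequality now gives \eqref{block}.

\emph{Step 2: consecutive elements of $J$.} If $2\le i<j$ are consecutive in $J$, we claim that
\begin{equation}\label{step}
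\int|p_j|\,|p_j-p_i|\,d\mu\lesssim\omega_i+\omega_j.
\end{equation}
Note that $p_j-p_i$ has degree less than $2^j$ and that $\|p_j-p_i\|_2\le\tau_{i-1}$.

If $j>i+1$, then $i+1\notin J$. Hence $i-1$ and $j$ both lie in the plateau of $i+1$, and $A_{i-1}\le2A_j$. By Cauchy--Schwarz and Lemma \ref{cutoff}(b),(c) at the index $j$, the integral is $\lesssim\gamma_j\tau_{i-1}\lesssim\eta_j+\eta_{i-1}$.

If $j=i+1$, then $p_j-p_i=q_i$ and $p_j=p_{i-1}+q_{i-1}+q_i$. By Lemma \ref{cutoff}(b),(c) at the index $i-1$, and then \eqref{block}, the integral is
\[
\lesssim\gamma_{i-1}\tau_{i-1}+\|q_{i-1}\|_\mu^2+\|q_i\|_\mu^2\lesssim\omega_i.
\]

\emph{Step 3: the limit.} Pointwise, $(|p_j|^2-|p_i|^2)_+\le2|p_j||p_j-p_i|$. By \eqref{omega} and \eqref{step}, the positive increments of the nonnegative sequence $\{|p_j|^2\}_{j\in J}$ have a $\mu$-integrable sum. The sequence therefore has an integrable majorant and converges $\mu$-almost everywhere. By Lemma \ref{cutoff}(b),
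\[
\int\sum_{j\in J}A_ju_j|p_j|^2\,d\mu\lesssim\sum_{j\in J}A_j\gamma_j^2<\infty,
\]
whereas $\sum_{j\in J}A_ju_j=\infty$ almost everywhere by Lemma \ref{potential}. So the pointwise limit is zero. By dominated convergence, $\|p_j\|_\mu\to0$ along $J$. Finally, $S_{2^j}F=p_j+S_{2^j}q_j$, and the last term tends to zero along $J$ by \eqref{block} and \eqref{omega}.
\end{proof}

\subsection{The Kernels}

\begin{lemma}\label{kernels}
Let $\{h_n\}$ be dextrodual to $\{e_n\}$, and suppose $Tf=\sum\ip f{h_n}z^n$ is bounded from $L^2(\mu)$ to $H_a^2$. Then $(Tf)^*=f$, and \eqref{kernel} is a complete member of $\mathcal K(\mu)$ with $K_z\in H_a^2$. If $T$ is an isometry, $K$ is the reproducing kernel of its range.
\end{lemma}

\begin{proof}
We argue as in \cite{HJW}. Abel's theorem gives $(Tf)^*=f$. Since $K_z=T(\sum\overline z^nh_n)$, we get $K_z^*=\sum\overline z^nh_n$, and so $Tf(w)=\ip f{K_w^*}$. Taking $f=K_z^*$ shows that $K\in\mathcal K(\mu)$. Completeness holds because $T$ is injective. If $T$ is isometric, then also $Tf(w)=\ip{Tf}{K_w}_a$.
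\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (i), and let $F=V_af$. Since $2/\lambda_n=1+1/a_n$, the Kaczmarz recursion and \eqref{QF} give
\begin{equation}\label{resolvent}
\frac{\widehat F(n)}{a_n}+\widehat{QF}(n)=2\ip f{e_n}.
\end{equation}
Let $f=p$ be an analytic polynomial. For $n>\deg p$, \eqref{QF} gives $\widehat{Qp}(n)=2\ip p{e_n}$, so the $n$th coefficient of $Q(F-p)$ is $-\widehat F(n)/a_n$. As $F\in H_a^2$, Proposition \ref{key} applies to $F-p$. Hence $S_NV_ap\to p$ in $L^2(\mu)$. The measure $\mu$ is singular, so analytic polynomials are dense in $L^2(\mu)$ by the F.~and M.~Riesz theorem. The operators $I-S_NV_a$ are contractions by \eqref{energy}, and (iii) follows.

By Lemma \ref{kernels}, (iii) implies (iv), (v) and the last assertion of the theorem.

Still assuming (i), apply (iii) to the weight $\delta a$, where $\delta>0$. Together with \eqref{energy}, this gives
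\begin{equation}\label{delta}
S_NV_{\delta a}f\to f,\qquad\|S_NV_{\delta a}f\|_\mu\le2\|f\|_\mu,\qquad\|V_{\delta a}f\|_a=\sqrt\delta\,\|f\|_\mu.
\end{equation}
Pairing the expansion with $f$ and using Cauchy--Schwarz, we get $\|f\|_\mu^2\le\delta\sum a_n|\ip f{e_n}|^2$. Since $\delta$ is arbitrary, (ii) holds.

Now suppose (i) fails, and take $E$ from Lemma \ref{obstruction}. Then (ii) fails, since $\sum a_n|\ip{\chi_E}{e_n}|^2=\|T_E^*\chi_E\|_a^2<\infty$. By Abel's theorem, $T_EF=F^*|_E$ whenever $F^*$ exists, so (v) fails. If (iv) held for a subspace $Y$, the map $K_z\mapsto K_z^*$ would extend to a unitary $W:Y\to L^2(\mu)$. By continuity, $T_EF=(WF)|_E$ for all $F\in Y$, and $T_E$ would be onto. So (iv) fails as well.
\end{proof}

We can also identify the range of $V_a$. Let $B$ send a power series $F$ to $\sum a_n\widehat{QF}(n)z^n$. Its matrix is lower triangular with positive diagonal, so $\Theta=(B-I)(B+I)^{-1}$ is defined on formal power series. When $a\equiv1$, $\Theta$ is multiplication by $b=(Q-1)/(Q+1)$. The matrix computation below is a weighted version of one due to Haller and Szwarc \cite{HS}.

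\begin{corollary}
If the conditions of Theorem \ref{main} hold, then $\Theta$ is an isometry of $H_a^2$ and $V_aL^2(\mu)=H_a^2\ominus\Theta H_a^2$.
\end{corollary}

\begin{proof}
Let $X=(B+I)F\in H_a^2$. By \eqref{green}, $\|S_NX\|_a^2-\|S_N\Theta X\|_a^2=4\|S_NF\|_\mu^2$. Thus $\Theta X\in H_a^2$, and so $F,BF\in H_a^2$. Proposition \ref{key} now gives $\|\Theta X\|_a=\|X\|_a$.

Let $B_N$ be the compression of $B$ to the orthonormal set $\{\sqrt{a_n}z^n\}_{n\le N}$, and let $Df=(\sqrt{a_n}\ip f{e_n})_{n\le N}$. Then $B_N+B_N^*=2DD^*$. By \eqref{resolvent} and triangularity, $S_NV_a=2(I+B_N)^{-1}D$ and $S_N\Theta=(I+B_N)^{-1}(B_N-I)S_N$. Since
\[
4DD^*+(B_N-I)(B_N-I)^*=(I+B_N)(I+B_N)^*,
\]
we get $S_N(V_aV_a^*+\Theta\Theta^*)S_N=S_N$. Let $N\to\infty$.
\end{proof}

\section{Kernels in $\mathcal K(\mu)$ with a Prescribed Frame Operator}

For a dextrodual as in Lemma \ref{kernels}, the frame operator of $\{h_n/\sqrt{a_n}\}$ is $T^*T$. It expresses the norm of $H_a^2$ in terms of the boundary norm. We now find all operators that occur. The proof combines \eqref{delta} with a gliding hump argument of the kind familiar from Menshov-type representation theorems.

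In this section $a$ is admissible and $\mu$ is carried by an $a$-polar set. Write $[F]=\sup_N\|S_NF\|_\mu$, and call $F\in H_a^2$ \emph{null} if $\|S_NF\|_\mu\to0$.

\begin{lemma}\label{null}
Given $\epsilon>0$ and $d$ vectors in $H_a^2$, there is a null $Z$ orthogonal to them with $\|Z\|_a=1$ and $[Z]\le\epsilon$.
\end{lemma}

\begin{proof}
By \eqref{delta}, functions of the form $Y_i=\sqrt{a_{n_i}}(z^{n_i}-V_{\delta_ia}e_{n_i})$ are null, with $[Y_i]\lesssim1$. Start with $M_0=0$. Given $M_{i-1}$, choose $n_i>M_{i-1}$. Choose $\delta_i$ so small that $\|Y_i-\sqrt{a_{n_i}}z^{n_i}\|_a\le2^{-i-1}$, and $\|S_NY_i\|_\mu\le2^{-i}$ for $N\le M_{i-1}$. Then choose $M_i>n_i$ so that the latter bound also holds for $N>M_i$. For finitely supported $t$ we obtain
\[
\Big\|\sum t_iY_i\Big\|_a\ge\tfrac12\|t\|_{\ell^2},\qquad\Big[\sum t_iY_i\Big]\lesssim\|t\|_{\ell^\infty}.
\]
On each of $m$ disjoint sets of $d+1$ indices, choose a unit vector of $\ell^2$ satisfying the $d$ orthogonality conditions. Their sum $t$ has $\|t\|_{\ell^2}=\sqrt m$ and $\|t\|_{\ell^\infty}\le1$. Take $m$ large and normalize $\sum t_iY_i$.
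\end{proof}

\begin{theorem}\label{frameop}
Let $R$ be a bounded positive operator on $L^2(\mu)$. There is a sequence $\{h_n\}$ dextrodual to $\{e_n\}$ with
\[
\sum_{n=0}^\infty\frac{|\ip f{h_n}|^2}{a_n}=\ip{Rf}f\qquad\text{for all }f\in L^2(\mu)
\]
if and only if $R$ is injective. The kernel of $\{h_n\}$ is then a complete member of $\mathcal K(\mu)$ lying in $H_a^2$.
\end{theorem}

\begin{proof}
If such a sequence exists and $Rf=0$, then all $\ip f{h_n}$ vanish, so $f=0$.

Let $R$ be injective. Take orthonormal bases of its spectral subspaces for the intervals $(2^{-i-1},2^{-i}]$, $i\in\mathbb Z$. Together they form an orthonormal basis $\{\phi_k\}_{k\ge1}$ of $L^2(\mu)$, and there are $\rho_k>0$ with $\sum\rho_k|\ip f{\phi_k}|^2\le\ip{Rf}f$.

We choose $F_k,Z_k\in H_a^2$ and integers $-1=M_0<M_1<\cdots$ inductively, with the $Z_k$ null and orthonormal and $[Z_k]\le2^{-k}$. Put
\[
F_k=V_{\delta a}\phi_k-\sum_{l<k}\ip{V_{\delta a}\phi_k}{Z_l}_aZ_l.
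\]
By \eqref{delta}, $S_NF_k\to\phi_k$, $\|F_k\|_a\le\sqrt\delta$ and $[F_k]\le2+\sqrt\delta$. Take $\delta$ so small that
\[
\|F_k\|_a^2\le2^{-k}\rho_k,\qquad[F_k]\le3,\qquad\|S_NF_k\|_\mu\le2^{-k}\quad(N\le M_{k-1}).
\]
Choose $M_k$ so that $\|S_NF_k-\phi_k\|_\mu\le2^{-k}$ for $N>M_k$. Then use Lemma \ref{null} to choose $Z_k$ orthogonal to $F_1,\dots,F_k$ and $Z_1,\dots,Z_{k-1}$. In this way every $F_k$ is orthogonal to every $Z_l$.

Define $T_0f=\sum\ip f{\phi_k}F_k$. By Cauchy--Schwarz, $T_0^*T_0\le R$. For fixed $N$, at most one $k$ satisfies $M_{k-1}<N\le M_k$. For every other $k$, $S_NF_k$ is within $2^{-k}$ of either $0$ or $\phi_k$. Hence $\|S_NT_0f\|_\mu\le5\|f\|_\mu$. Since $S_NT_0\phi_k\to\phi_k$, it follows that $S_NT_0f\to f$ for all $f$. Finally, set
\[
Tf=T_0f+\sum_k\ip{(R-T_0^*T_0)^{1/2}f}{\phi_k}Z_k.
\]
The two terms are orthogonal, so $T^*T=R$. The second is null by dominated convergence, as $[Z_k]\le2^{-k}$. Define $h_n$ by $Tf=\sum\ip f{h_n}z^n$ and apply Lemma \ref{kernels}.
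\end{proof}

\section{The Set $\mathcal W(\mu)$}\label{weights}

Let $\mathcal W(\mu)$ be the set of admissible weights for which the conditions of Theorem \ref{main} hold. Theorem A says that it contains $a\equiv1$ when $\mu$ is singular. That weight is never optimal.

\begin{corollary}
If $\mu$ is singular, then $\mathcal W(\mu)$ contains a weight with $a_n\downarrow0$.
\end{corollary}

\begin{proof}
Let $X_1\subset X_2\subset\cdots$ be compact Lebesgue null sets whose union carries $\mu$. Each probability measure $\nu$ on $X_i$ has $\sum_{n\ge0}|\widehat\nu(n)|^2=\infty$. By weak-$*$ compactness there are $-1=N_0<N_1<\cdots$ with $\sum_{n=0}^{N_i}|\widehat\nu(n)|^2>i^2$ for all such $\nu$. Let $a_n=1/i$ for $N_{i-1}<n\le N_i$. This weight is admissible. A probability measure on $X_l$ has energy at least $i$ for every $i\ge l$, so $X_l$ is polar. By Lemma \ref{potential}, restrictions of measures of finite energy have finite energy. Hence $\bigcup X_l$ is polar.
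\end{proof}

\begin{corollary}
Let $0<s<1$ and $0<\alpha\le1$. Suppose $\mu([x-t,x+t])\asymp t^s$ for $x\in\operatorname{supp}\mu$ and $0<t<\frac12$. Then $\{(n+1)^{-\alpha}\}\in\mathcal W(\mu)$ if and only if $\alpha\le1-s$.
\end{corollary}

\begin{proof}
For $|x|\le\frac12$ we have $P_{r_j}(x)\asymp2^j(1+2^j|x|)^{-2}$. Hence $u_j\asymp2^{j(1-s)}$ on the support of $\mu$, and there $U\mu\asymp\sum_{j\in J}2^{j(1-s-\alpha)}$. Apply Lemma \ref{potential}.
\end{proof}

For example, let $\mu_3$ be the ternary Cantor measure. Every $f\in L^2(\mu_3)$ has a norm convergent expansion $f=\sum c_ne_n$, computed by \eqref{gn}, with
\[
\sum_{n=0}^\infty(n+1)^{1-\log2/\log3}|c_n|^2=\|f\|_{\mu_3}^2.
\]
With any larger exponent, some $f$ has no expansion for which the sum is finite.

For power weights the boundary values are also attained pointwise. We use Poltoratskii's theorem \cite{Po}: if $\mu$ is singular and $f\in L^2(\mu)$, the normalized Cauchy transform $V_1f=2(1+Q)^{-1}\sum\ip f{e_n}z^n$ has nontangential limit $f$ at $\mu$-almost every point. We do not know whether the nontangential convergence below holds for all weights in $\mathcal W(\mu)$.

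\begin{theorem}
Let $a_n=(n+1)^{-\alpha}$ with $0<\alpha\le1$, and suppose $a\in\mathcal W(\mu)$. For every $f\in L^2(\mu)$, the function $V_af$ has nontangential limit $f$ $\mu$-almost everywhere. If $\alpha=1$, the series $\sum\ip f{g_n}e_n$ also converges to $f$ $\mu$-almost everywhere.
\end{theorem}

\begin{proof}
Put $F=V_af$, $W=F-V_1f$, $G=(1+Q)W$ and $u=\Re Q$. By \eqref{resolvent}, $\widehat G(n)=(1-1/a_n)\widehat F(n)$. Since $F\in H_a^2$, both $|G|^2(1-|z|)^{\alpha-1}$ and $|F'|^2(1-|z|)^{1-\alpha}$ are integrable for area measure $dA$. Set
\[
\Omega(z)=|W(z)F'(z)|+|W(z)|^2u(z)(1-|z|)^{\alpha-1}.
\]
As $|W|u\le|G|$, we have $\int_{\mathbb D}\Omega u\,dA<\infty$. Write the last factor $u$ as a Poisson integral and apply Fubini's theorem. For $\mu$-almost every $\xi\in\mathbb T$, we find that $\Omega(w)/(1-|w|)$ is integrable on every Stolz region at $\xi$. By subharmonicity and Harnack's inequality,
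\[
(1-|z|)\Omega(z)\lesssim\int_{|w-z|<(1-|z|)/2}\frac{\Omega(w)}{1-|w|}\,dA(w).
\]
For such $\xi$ it follows that
\begin{equation}\label{radial}
\int_0^1\Omega(r\xi)\,dr<\infty,\qquad(1-|z|)\Omega(z)\to0\quad\text{as }z\to\xi\text{ nontangentially}.
\end{equation}
Harnack's inequality and Lemma \ref{potential} also give $\int_0^1u(r\xi)(1-r)^{\alpha-1}dr\gtrsim U\mu(\xi)=\infty$ almost everywhere. Hence $\liminf_{r\to1}|W(r\xi)|=0$.

Fix $\xi$ with these properties at which $V_1f\to f(\xi)$ nontangentially. For $\epsilon>0$ let $\phi=(|F-f(\xi)|-2\epsilon)_+$. In a Stolz region, near $\xi$, we have $|W|>\epsilon$ wherever $\phi>0$. So the variation of $\phi$ along a smooth curve there is at most $\epsilon^{-1}\int\Omega\,|dz|$. By the first part of \eqref{radial}, $\phi$ has a radial limit, and this limit is $0$ because $\liminf|W(r\xi)|=0$. Joining $z$ to $|z|\xi$ by a circular arc and using the second part, we get $\phi\to0$ nontangentially. Since $\epsilon$ is arbitrary, $F\to f(\xi)$.

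When $\alpha=1$ we have $\sum n|\widehat F(n)|^2<\infty$. By Fej\'er's Tauberian theorem, the Taylor series then converges wherever the radial limit exists.
\end{proof}

It remains to examine the two requirements in the definition of admissibility. If $\sum a_n<\infty$, then $H_a^2$ embeds compactly in $C(\mathbb T)$, so (v) can hold only for finitely supported $\mu$. The other requirement cannot be dropped either.

\begin{proposition}
There are a discrete measure $\mu$ and a weight $0<a_n\le1$ with $\sum a_n=\infty$ for which \textup{(i)} and \textup{(ii)} of Theorem \ref{main} hold, but \textup{(iii)} and \textup{(v)} fail.
\end{proposition}

\begin{proof}
Let $\mu=\sum_{l\ge1}2^{-l}\delta_{x_l}$, where $x_l\in(0,1)$ and $1,x_1,x_2,\dots$ are rationally independent. Put $v_j(x)=\exp(i2^{-j}x)$. Let $w_1,w_2,\dots$ list $v_1,v_2,\dots$ in order, with $v_j$ repeated $2^{j^2}$ times. By Kronecker's theorem there are positive integers with $n_{k+1}\ge2n_k$ and $\|e_{n_k}-w_k\|_\mu\le2^{-k}$. Set $a_{n_k}=1$, and $a_n=2^{-n}$ for all other $n$.

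At every atom $e_{n_k}\to1$. So $\widehat\nu(n_k)\to1$ for each probability measure $\nu$ on $\{x_l\}$, which proves (i). If $f\ne0$, the entire function $s\mapsto\int f(x)e^{-isx}\,d\mu(x)$ is not identically zero. Hence $|\ip f{v_j}|\ge2^{-dj}$ for some $d$ and all large $j$. It follows that $\sum_k|\ip f{w_k}|^2=\infty$, which proves (ii).

Suppose $F=\sum c_nz^n\in H_a^2$ has a boundary function. Then $c_{n_k}\to0$, and $|c_n|\le2^{-n/2}\|F\|_a$ for the other $n$. With $r=1-1/n_m$,
\[
\Big|\sum_{k\le m}c_{n_k}e_{n_k}-\sum_kc_{n_k}r^{n_k}e_{n_k}\Big|\le\sum_{k\le m}|c_{n_k}|2^{k-m}+\sum_{k>m}|c_{n_k}|e^{-2^{k-m}}\longrightarrow0.
\]
Thus $\sum c_ne_n$ converges to $F^*$ in $L^2(\mu)$, and so $\sum c_{n_k}w_k$ converges. Grouping equal terms, write the latter series as $\sum t_jv_j$, where necessarily $t_j\to0$. Since $\|v_j-1\|_\mu\le2^{-j}$, its sum is a constant plus $\sum t_j(v_j-1)$.

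Therefore $F^*$ is a combination, with bounded coefficients, of the fixed vectors $1$, $v_j-1$, $e_{n_k}-w_k$ and $2^{-n/2}e_n$. Their norms are summable, so these combinations form the range of a compact operator from $\ell^\infty$ to the infinite dimensional space $L^2(\mu)$. Hence (v) fails, and so does (iii), which implies it.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} J. Antezana and M. G. Garc\'ia, \emph{Model subspaces techniques to study Fourier expansions in $L^2$ spaces associated to singular measures}, arXiv:1907.08876.

\bibitem{Be} C. Berner, \emph{Frame-like Fourier expansions for finite Borel measures on $\mathbb R$}, arXiv:2401.05243.

\bibitem{BHJ} C. Berner, J. E. Herr and P. E. T. Jorgensen, \emph{Frame properties of effective stationary sequences}, arXiv:2611.03358.

\bibitem{BW} C. Berner and E. S. Weber, \emph{Operator orbit frames and frame-like Fourier expansions}, arXiv:2409.10706.

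\bibitem{Beu} A. Beurling, \emph{Ensembles exceptionnels}, Acta Math. 72 (1940), 1--13.

\bibitem{CCPW} C. Camrud, E. Camrud, L. Przybylski and E. S. Weber, \emph{Stability of the Kaczmarz reconstruction for stationary sequences}, arXiv:1906.08367.

\bibitem{CH1} N. Chalmoukis and M. Hartz, \emph{Totally null sets and capacity in Dirichlet type spaces}, arXiv:2007.01569.

\bibitem{CH2} N. Chalmoukis and M. Hartz, \emph{Potential theory and boundary behavior in the Drury--Arveson space}, arXiv:2410.07773.

\bibitem{Cl} D. N. Clark, \emph{One dimensional perturbations of restricted shifts}, J. Analyse Math. 25 (1972), 169--191.

\bibitem{HS} R. Haller and R. Szwarc, \emph{Kaczmarz algorithm in Hilbert space}, Studia Math. 169 (2005), 123--132.

\bibitem{HJW} J. E. Herr, P. E. T. Jorgensen and E. S. Weber, \emph{Positive matrices in the Hardy space with prescribed boundary representations via the Kaczmarz algorithm}, arXiv:1603.08852.

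\bibitem{HJW2} J. E. Herr, P. E. T. Jorgensen and E. S. Weber, \emph{A characterization of boundary representations of positive matrices in the Hardy space via the Abel product}, arXiv:1803.00134.

\bibitem{HW} J. E. Herr and E. S. Weber, \emph{Fourier series for singular measures}, arXiv:1503.04856.

\bibitem{JJKS} H. Jeong, P. E. T. Jorgensen, H.-K. Kwon and M.-S. Song, \emph{Infinite-dimensional operator/block Kaczmarz algorithms: regret bounds and $\lambda$-effectiveness}, arXiv:2511.07604.

\bibitem{KM} S. Kwapie\'n and J. Mycielski, \emph{On the Kaczmarz algorithm of approximation in infinite-dimensional spaces}, Studia Math. 148 (2001), 75--86.

\bibitem{PK} V. V. Peller and S. V. Khrushch\"ev, \emph{Hankel operators, best approximations, and stationary Gaussian processes}, Russian Math. Surveys 37 (1982), no. 1, 61--144.

\bibitem{Po} A. G. Poltoratskii, \emph{Boundary behavior of pseudocontinuable functions}, Algebra i Analiz 5 (1993), no. 2, 189--210.

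\end{thebibliography}
\end{document}
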